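\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The M\"obius action on the Liouville field and its phase transition}
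\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Liouville quantum gravity a surface is a field considered up to conformal changes of coordinates. This definition makes sense for every background charge $Q>0$, including the supercritical range $Q<2$. We prove that for $Q<2$ the M\"obius group acts ergodically on the Liouville field of the sphere and of the disk, and that no nonzero finite measure, local or not, can be attached to the field in a covariant way. Both statements fail for $Q\ge2$. They are obtained by locating the phase transition of the nonsingular Gaussian actions of nonelementary discrete groups of isometries of hyperbolic spaces: the action with parameter $t$ is dissipative if and only if $t\ge2\sqrt{2\delta}$, where $\delta$ is the Poincar\'e exponent. This threshold was found for trees by Arano, Isono and Marrakchi (2019), who left the critical case open.
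\end{abstract}

\section{Introduction}\label{sec:intro}

Liouville quantum gravity (LQG) is a theory of random surfaces that goes back to Polyakov \cite{Pol}. It has one parameter, the background charge $Q>0$, or equivalently the matter central charge $25-6Q^2$. A surface is described by a field $\phi$ that looks locally like a Gaussian free field (GFF), and for every conformal map $\psi$ the field
\begin{equation}\label{eq:coord}
\phi^\psi=\phi\circ\psi+Q\log|\psi'|
\end{equation}
describes the same surface \cite{DS,DMS}. For $Q\ge2$ the surface carries an area measure \cite{DS,DRSV}. For $Q>2$ this measure is used in \cite{DKRV} and \cite{DMS} to construct the quantum sphere: one conditions on the total area, and fixes an embedding by means of three marked points.

The range $Q\in(0,2)$, where the matter central charge lies in $(1,25)$, is called supercritical. \cite{GHPR} proposed a probabilistic model for it and asked whether it carries a natural measure. A metric was constructed in \cite{DG}. \cite{AG} defined a supercritical quantum disk by changing the boundary behavior of the field. The reason for this change is a heuristic argument \cite[Section 2.2]{AG} that the free boundary GFF should have no finite boundary length measure when $Q<2$. \cite{BGS} then proved that a measure which respects \eqref{eq:coord} and is \emph{locally determined} by the field is either zero or infinite on every open set. Locality is essential to their theorem, and they give a nonlocal counterexample in planar domains. This leaves open whether the supercritical field on the sphere, or the free boundary field on the disk, has any intrinsic notion of size, of typical point or of embedding.

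A different line of work comes from ergodic theory. \cite{AIM} associated with every affine isometric action of a group on a Hilbert space a family of nonsingular Gaussian actions, indexed by $t>0$. These are conservative below a threshold $t_{\rm diss}$ and dissipative above it, and
\begin{equation}\label{eq:AIM}
\sqrt{2\delta}\le t_{\rm diss}\le2\sqrt{2\delta},
\end{equation}
where $\delta$ is the Poincar\'e exponent. For nonelementary discrete groups of automorphisms of a tree, \cite[Theorem A]{AIM} shows that the upper bound is attained and that the action is ergodic of type $\mathrm{III}_1$ below it. The behavior at $t=2\sqrt{2\delta}$ is determined there for a free group acting on its Cayley tree, and is left open in general. \cite[Theorem 6.1]{MV} proved that the actions coming from trees are nonamenable for all $t<t_{\rm diss}$. Real hyperbolic spaces are covered by \cite[Theorem D]{MV}, which gives weak mixing for $t<t_{\rm diss}$ and type $\mathrm{III}_1$ for $t<\sqrt\delta$, but locates the threshold only within the bounds \eqref{eq:AIM}.

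The action \eqref{eq:coord} of the M\"obius group on the Liouville field is the Maharam extension of one of these Gaussian actions, and the two sides of \eqref{eq:AIM} correspond to $Q=1$ and $Q=2$. In this article we close the gap in \eqref{eq:AIM} for nonelementary discrete groups of isometries of hyperbolic spaces, settle the critical case, and deduce negative answers to the above questions about supercritical LQG.

\subsection{Outline and main results}

Full definitions are given in Section~\ref{sec:setup}. Let $\Sigma$ be the sphere $\C\cup\{\infty\}$ with $\hat g(z)=4(1+|z|^2)^{-2}$ and $\chi=2$, or the closed unit disk with $\hat g=1$ and $\chi=1$. Let $h$ be the GFF on $\Sigma$. On the sphere it has mean zero for the round area. On the disk it has free boundary conditions and mean zero on the circle. The \emph{Liouville field} \cite{DKRV,HRV,AHoS} is the infinite measure $\LF_Q$ that describes
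\begin{equation}\label{eq:LF}
\phi=h+\mathbf c+\frac Q2\log\hat g,\qquad (h,\mathbf c)\sim\P(dh)\otimes e^{-\chi Q\mathbf c}d\mathbf c .
\end{equation}
It is preserved by \eqref{eq:coord} for every M\"obius automorphism $\psi$ of $\Sigma$.

A measurable function $F$ of the field is \emph{invariant} if for each such $\psi$ we have $F(\phi^\psi)=F(\phi)$ almost everywhere. A Borel measure $\mathfrak m_\phi$ on $\Sigma$, depending measurably on $\phi$, is \emph{covariant} if for each $\psi$ we have $\mathfrak m_{\phi^\psi}(\cdot)=\mathfrak m_\phi(\psi\,\cdot)$ almost everywhere. Covariant closed sets are defined in the same way, by $K(\phi^\psi)=\psi^{-1}K(\phi)$. We assume neither locality nor any rule for adding a constant to $\phi$.

\begin{theorem}\label{thm:LQG}
Let $Q\in(0,2)$. The following holds under $\LF_Q$.
\begin{enumerate}
\item On the sphere and on the disk, every invariant function is a.e.\ constant.
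\item On the sphere and on the closed disk, every covariant finite measure is a.e.\ zero.
\item On the sphere, a covariant closed set is a.e.\ empty or a.e.\ the whole sphere. A covariant Borel measure is a.e.\ zero or a.e.\ infinite on every nonempty open set.
\end{enumerate}
\end{theorem}

\begin{remark}
For $Q\ge2$ each part fails, because of the LQG area and length measures. Part 2 confirms the prediction of \cite{AG} about boundary length. By taking total variations it also excludes complex measures. Part 3 gives on the sphere the conclusion of \cite[Theorem 1.5]{BGS} without the assumption of locality.
\end{remark}

\begin{remark}
For $Q<2$ the unmarked surface has no canonical embedding. Indeed, by part 1 a measurable choice of a representative in each equivalence class would be a.e.\ constant, whereas a single class is a finite dimensional family of fields and has measure zero. By part 2 there is also no covariant way to sample a marked point.
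\end{remark}

We now turn to the general result. Let $(X,d)$ be a proper geodesic Gromov hyperbolic space with base point $o$. Let $\Gamma$ be a discrete group acting on $X$ properly by isometries, and assume that it is nonelementary, i.e.\ that its limit set $\Lambda\subset\partial X$ has at least three points. Put $|x|=d(o,xo)$ for $x\in\Gamma$, and
\[
\delta=\inf\Big\{\delta'>0:\sum_{x\in\Gamma}e^{-\delta'|x|}<\infty\Big\}\in(0,\infty].
\]
Let $\pi$ be an orthogonal representation of $\Gamma$ on a separable real Hilbert space $H$, and let $b:\Gamma\to H$ be a cocycle, so that $b(xy)=b(x)+\pi(x)b(y)$. The \emph{Gaussian action with parameter $t>0$} is the action $x\cdot h=\pi(x)h+tb(x)$ on a standard Gaussian vector $h$ of $H$. The geometry enters through the assumption
\begin{equation}\label{eq:geom}
\sup_{x\in\Gamma}\big|\,\|b(x)\|^2-|x|\,\big|<\infty .
\end{equation}
It holds for the usual cocycles of trees and of real and complex hyperbolic spaces \cite[Chapter 2]{BHV}.

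\begin{theorem}\label{thm:hyp}
Assume \eqref{eq:geom}.
\begin{enumerate}
\item If $t\ge2\sqrt{2\delta}$, the Gaussian action is dissipative.
\item If $t<2\sqrt{2\delta}$, it is conservative, and nonamenable in the sense of Zimmer. If moreover $\pi$ is mixing, its Maharam extension is ergodic.
\end{enumerate}
\end{theorem}

The group need not be finitely generated or of divergence type, and $X$ need not have bounded geometry. In particular part 1 settles the case left open in \cite[Theorem A]{AIM}. Nonamenability comes from the next statement, which holds for every cocycle and extends the nonamenability result of \cite{MV} for trees.

\begin{theorem}\label{thm:amen}
Let $\Gamma$ be as above and let $(\pi,b)$ be arbitrary. If the Gaussian action is amenable for the parameter $t$, then it is dissipative for every parameter $t'>t$.
\end{theorem}

The proofs go as follows. In Section~\ref{sec:cons} we count the group elements that leave the Radon--Nikodym derivative of order one. Below the threshold this count behaves like a subcritical multiplicative chaos, and its uniform integrability gives recurrence in every direction and then ergodicity. In Section~\ref{sec:diss} we treat the critical point by comparison with a branching random walk. In Section~\ref{sec:meas} we prove Theorem~\ref{thm:amen} by adding noise to the field, and complete the other two proofs.

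\section{Gaussian actions and the Liouville field}\label{sec:setup}

This section collects the facts we need about Gaussian actions and hyperbolic spaces, and then places the Liouville field in this framework.

\subsection{Nonsingular Gaussian actions}\label{subsec:gauss}

Let $(\Omega,\P)$ be a standard probability space generated by centered Gaussian variables $\la h,f\ra$, $f\in H$, with covariance $\la f,f'\ra$. Orthogonal maps of $H$ and translations by vectors of $H$ act on $\Omega$ modulo null sets. For fixed $t$ we write
\[
c(x)=tb(x),\qquad h^x=x^{-1}\cdot h=\pi(x)^{-1}(h-c(x)),\qquad \Phi_h(x)=\la h,c(x)\ra-\tfrac12\|c(x)\|^2 .
\]
Then $h^{xy}=(h^x)^y$. The Cameron--Martin theorem and the cocycle identity give, for $G\ge0$,
\begin{equation}\label{eq:CM}
\E\big[e^{\Phi_h(x)}G(h^x)\big]=\E[G(h)],\qquad \Phi_h(xy)=\Phi_h(x)+\Phi_{h^x}(y).
\end{equation}
Put
\[
Z=\sum_{x\in\Gamma}e^{\Phi_h(x)} .
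\]
The action is \emph{dissipative} if $Z<\infty$ a.s.\ and \emph{conservative} if $Z=\infty$ a.s. By Hopf's criterion these are the usual notions, up to finite stabilizers \cite[Appendix A]{AIM}. The \emph{Maharam extension} is the action on $\wt\Omega=\Omega\times\R$ given by
\[
z=(h,s)\longmapsto z^x=(h^x,s+\Phi_h(x)).
\]
It preserves $\P\otimes e^{-s}ds$. We use the equivalent measure $\lambda=\P\otimes ds$ as a reference measure. The representation $\pi$ is \emph{mixing} if $\la\pi(x)f,f'\ra\to0$ as $|x|\to\infty$, for all $f,f'\in H$.

We use three classical results.
\begin{enumerate}[(G1)]
\item An event that is invariant modulo null sets under translation by each vector of a dense subspace $H_0\subset H$ has probability $0$ or $1$ \cite[Section 2.5]{Bog}. Hence a subset of $\wt\Omega$ that is invariant modulo null sets under $H_0\times\R$ is null or conull.
\item (Kahane's inequality \cite{Kah}.) If $(X_i)$ and $(X_i')$ are finite centered Gaussian vectors with $\E X_iX_j\le\E X'_iX'_j$ for all $i,j$, then
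\[
\E\Big(\sum_ie^{X'_i-\E[(X_i')^2]/2}\Big)^{1/4}\le\E\Big(\sum_ie^{X_i-\E[X_i^2]/2}\Big)^{1/4}.
\]
\item (Borell's reverse hypercontractivity \cite{Bor}.) If $h'$ is an independent copy of $h$ and $\rho\in(0,1)$, then
$\P[h\in A,\ \rho h+\sqrt{1-\rho^2}\,h'\in B]\ge(\P[A]\P[B])^{1/(1-\rho)}$.
\end{enumerate}

\subsection{Groups acting on hyperbolic spaces}\label{subsec:hyp}

The Gromov product is $(p|p')_a=\frac12(d(a,p)+d(a,p')-d(p,p'))$. We omit the base point when it is $o$, and we write $x$ for $xo$ inside Gromov products. Fix $\theta>0$ such that, for all points of $X$,
\begin{equation}\label{eq:hyp}
(p|p'')_a\ge\min\{(p|p')_a,(p'|p'')_a\}-\theta .
\end{equation}
The boundary $\partial X$ is compact and metrizable, and we fix a metric on it. The following facts can be found in \cite{GdlH,Bow}. Every nonempty closed invariant subset of $\partial X$ contains $\Lambda$. The group acts properly on triples of distinct points of $\partial X$. If $x_no\to\zeta\in\partial X$ and $K\subset\partial X\setminus\{\zeta\}$ is compact, then $\diam(x_n^{-1}K)\to0$. Finally, $\Gamma$ contains three loxodromic elements whose six fixed points are distinct.

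The next two lemmas are also standard. We formulate them much as in \cite{Gou} and include the short proofs.

\begin{lemma}\label{lem:chain}
Let $p_0,\dots,p_m\in X$ with $m\ge1$, and let $D\ge0$.
\begin{enumerate}
\item If $(p_{j-1}|p_{j+1})_{p_j}\le D$ and $d(p_{j-1},p_j)>2D+4\theta$ for all $j$, then $(p_i|p_k)_{p_j}\le D+2\theta$ for all $i<j<k$.
\item If $(p_i|p_{i+1})\ge k+i-1$ for $0\le i<m$, then $(p_0|p_m)\ge k-C_\theta$, where $C_\theta$ depends only on $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $(p_i|p_{j-1})_{p_j}>D+3\theta$ for all $i<j$. Indeed, this is clear for $j=i+1$. If it holds for $j$, then \eqref{eq:hyp} forces $(p_i|p_{j+1})_{p_j}\le D+\theta$, and so
\[
(p_i|p_j)_{p_{j+1}}=d(p_j,p_{j+1})-(p_i|p_{j+1})_{p_j}>D+3\theta .
\]
By symmetry $(p_k|p_{j+1})_{p_j}>D+3\theta$ for $k>j$. Now apply \eqref{eq:hyp} twice, with base point $p_j$, along $p_{j-1},p_i,p_k,p_{j+1}$.

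2. Let $\varrho(p,p')=2^{-(p|p')/(2\theta)}$. By \eqref{eq:hyp}, the value of $\varrho$ at the ends of a path of at most three steps is at most twice its largest value on a step. It follows by induction that $\varrho(p_0,p_m)\le2\sum_i\varrho(p_i,p_{i+1})$: remove one step so that each remaining piece carries at most half of the sum. It remains to sum a geometric series.
\end{proof}

\begin{lemma}\label{lem:ext}
There are $D\ge0$ and $\tau_1,\tau_2,\tau_3\in\Gamma$ with $|\tau_i|>2D+4\theta$ such that for all $x,y\in\Gamma$, some $i$ satisfies $(x^{-1}|\tau_i)\le D$ and $(\tau_i^{-1}|y)\le D$. For such an $i$ and $R=D+\theta$, the element $x\tau_iy$ belongs to the shadow
\[
\Sh(x)=\{y'\in\Gamma:(x|y')\ge|x|-R\}.
\]
\end{lemma}

\begin{proof}
Take high powers of the three loxodromic elements. The products $(\tau_i|\tau_j)$ and $(\tau_i^{-1}|\tau_j^{-1})$, $i\ne j$, are bounded by some $D_0$ that does not depend on the powers. Put $D=D_0+\theta$. By \eqref{eq:hyp}, each of the two required inequalities fails for at most one $i$. If both hold, then $(\tau_i|\tau_iy)=|\tau_i|-(\tau_i^{-1}|y)>D+\theta$, so \eqref{eq:hyp} gives $(x^{-1}|\tau_iy)\le R$. We conclude because $(x|x\tau_iy)=|x|-(x^{-1}|\tau_iy)$.
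\end{proof}

Since $\|b(x)-b(y)\|=\|b(x^{-1}y)\|$, assumption \eqref{eq:geom} implies
\begin{equation}\label{eq:cov}
\la c(x),c(y)\ra=t^2(x|y)+O(1)\quad\text{uniformly in }x,y\in\Gamma .
\end{equation}
In particular the subspace
\[
H_0=\Big\{f\in H:\sup_{x\in\Gamma}|\la f,c(x)\ra|<\infty\Big\}
\]
contains every $c(a)$. It also contains every vector orthogonal to all of them, so it is dense in $H$.

\subsection{The Liouville field as a Maharam extension}\label{subsec:LF}

Let $H$ be the Sobolev space $H^1(\Sigma)$ modulo constants, with $\la f,f'\ra=\frac1{2\pi}\int\nabla f\cdot\nabla f'$. Its standard Gaussian vector is the GFF modulo constants. The M\"obius group of $\Sigma$ acts by isometries on $X=\Hy^{\chi+1}$, whose boundary is the sphere if $\chi=2$ and the unit circle if $\chi=1$. We take for $o$ the point fixed by the rotations. Put
\[
\ell_\psi=\frac12\log\frac{|\psi'|^2\,\hat g\circ\psi}{\hat g},\qquad \pi(\psi)f=f\circ\psi^{-1},\qquad b(\psi)=\frac{\ell_{\psi^{-1}}}{\sqrt{2\chi}} .
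\]
The chain rule shows that $b$ is a cocycle.

\begin{proposition}\label{prop:dict}
The representation $\pi$ is mixing, and $\|b(\psi)\|^2-d(o,\psi o)$ is bounded. For
\[
t=\sqrt{2\chi}\,Q,\qquad s=\chi Q\mathbf c,
\]
the map $\phi\mapsto\phi^\psi$ on the fields \eqref{eq:LF} is the Maharam extension $(h,s)\mapsto(h,s)^\psi$.
\end{proposition}

The last assertion is a form of the known invariance of $\LF_Q$ \cite{DKRV,HRV,AHoS}. We obtain it as in \cite[Section 2.2]{AHuS}, by writing a change in the normalization of the GFF as a Cameron--Martin density.

\begin{proof}
Let $\av(f)$ be the mean of $f$ over the round sphere, respectively over the unit circle. On the sphere $-\Delta_{\hat g}\ell_\psi=e^{2\ell_\psi}-1$. On the disk $\ell_\psi$ is harmonic and its normal derivative is $e^{\ell_\psi}-1$. In both cases integration by parts gives
\begin{equation}\label{eq:ibp}
\la f,\ell_{\psi^{-1}}\ra=\chi\big(\av(f\circ\psi)-\av(f)\big).
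\end{equation}
By rotation invariance, $\av(\ell_\psi)$ and $\|\ell_\psi\|$ depend only on $r=d(o,\psi o)$. Taking $f=\ell_{\psi^{-1}}$, for which $f\circ\psi=-\ell_\psi$, we get $\|\ell_\psi\|^2=-2\chi\,\av(\ell_\psi)$.

Since $c(\psi)=Q\ell_{\psi^{-1}}$, we have $h^\psi=h\circ\psi+Q\ell_\psi$ modulo constants. This agrees with
\[
\phi^\psi=h\circ\psi+Q\ell_\psi+\mathbf c+\tfrac Q2\log\hat g .
\]
The constant of $\phi^\psi$ in the decomposition \eqref{eq:LF} is $\mathbf c'=\mathbf c+\av(h\circ\psi)+Q\,\av(\ell_\psi)$. By \eqref{eq:ibp} and $\av(h)=0$,
\[
\chi Q(\mathbf c'-\mathbf c)=\la h,c(\psi)\ra-\tfrac12\|c(\psi)\|^2=\Phi_h(\psi).
\]

On the disk, $\av(\ell_\psi)=\log|\psi'(0)|=-2\log\cosh(r/2)$. On the sphere we may take $\psi(z)=e^rz$, and in the coordinate $y=\log|z|$ we find
\[
\|\ell_\psi\|^2=\int_\R(\tanh(y+r)-\tanh y)^2\,dy=4(r\coth r-1).
\]
In both cases $\|\ell_\psi\|^2=2\chi r+O(1)$.

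Finally, let $f,f'$ be smooth. Every sequence of maps $\psi$ with $r\to\infty$ has a subsequence along which $f\circ\psi^{-1}$ converges boundedly to a constant, except at one point. Integration by parts then gives $\la f\circ\psi^{-1},f'\ra\to0$.
\end{proof}

\section{The conservative phase}\label{sec:cons}

Throughout this section we assume \eqref{eq:geom} and $t<2\sqrt{2\delta}$. Our goal is the following.

\begin{theorem}\label{thm:cons}
\begin{enumerate}
\item The Gaussian action is conservative.
\item Let $K$ be a measurable map from $\wt\Omega$ to the closed subsets of $\partial X$ such that $K(z^x)=x^{-1}K(z)$ a.e.\ for all $x\in\Gamma$. Then for a.e.\ $z$, the set $K(z)$ has at most one point or contains $\Lambda$.
\item If $\pi$ is mixing, the Maharam extension is ergodic.
\end{enumerate}
\end{theorem}

\subsection{Preliminary calculations and heuristics}\label{subsec:prelim}

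The probability that $\Phi_h(x)$ is of order one is about $|x|^{-1/2}e^{-t^2|x|/8}$, so we expect many such $x$ when $t^2<8\delta$. Conditioning on this event roughly shifts $h$ by $c(x)/2$. For the Liouville field on the sphere this shift is a logarithmic singularity of weight $Q$. We are thus looking at the rooted measure \cite{DS} of a multiplicative chaos with parameter $Q$, and this chaos is subcritical exactly when $Q<2$.

To make this precise, for $\xi\in H$ put
\begin{equation}\label{eq:Y}
Y(\xi)=\sqrt{1+\|\xi\|^2}\,\exp\Big(\frac{\la h,\xi\ra}2-\frac{\|\xi\|^2}8-\frac12\Big|\la h,\xi\ra-\frac{\|\xi\|^2}2\Big|\Big).
\end{equation}
For $x\in\Gamma$ let $v_x=\|c(x)\|^2=v_{x^{-1}}$, let $Y_x=Y(c(x))$, and let
\[
q_x(h,s)=\sqrt{1+v_x}\,\exp\Big(\frac{v_x}8+\frac{\Phi_h(x)}2-|s|-|s+\Phi_h(x)|\Big).
\]
These weights have three properties. First, since $\Phi_{h^x}(x^{-1})=-\Phi_h(x)$, we have $q_x(z)=e^{\Phi_h(x)}q_{x^{-1}}(z^x)$. By \eqref{eq:CM},
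\begin{equation}\label{eq:rev}
\int q_x(z)G(z^x)\,d\lambda=\int q_{x^{-1}}(z)G(z)\,d\lambda\qquad\text{for }G\ge0 .
\end{equation}
Second, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:size}
q_x(h,s)\le Y_x(h)\,e^{-|s|/2},\qquad \int q_x\,d\lambda\ge\sqrt{1+v_x}\;\E\, e^{-|\la h,c(x)\ra|}\ge c_0 .
\end{equation}
Here we used $|s|+|s+u|\ge(|s|+|u|)/2$, the bound $\int e^{-|s|-|s+u|}ds\ge e^{-|u|}$, and a Cameron--Martin shift by $c(x)/2$. Third, for $f\in H$ and $\sigma\in\R$,
\begin{equation}\label{eq:stable}
q_x(h,s)\le e^{2|\la f,c(x)\ra|+2|\sigma|}\,q_x(h+f,s+\sigma).
\end{equation}

If $S$ is a finite nonempty family of elements of $\Gamma$, with repetitions allowed, we write $Y_S$ and $q_S$ for the averages of $Y_x$ and $q_x$ over $x\in S$.

\begin{definition}
A sequence $(S_n)$ of such families is \emph{good} if $\min_{x\in S_n}|x|\to\infty$ and both $(Y_{S_n})$ and $(Y_{S_n^{-1}})$ are uniformly integrable.
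\end{definition}

A subsequence of a good sequence is good. So is a sequence of subfamilies $S_n'\subset S_n$ with $\inf_n\#S'_n/\#S_n>0$.

\begin{lemma}\label{lem:limit}
Let $(S_n)$ be good.
\begin{enumerate}
\item Along a subsequence, $q_{S_n}$ converges weakly in $L^1(\lambda)$ to a function $q$ that is positive a.e.
\item If $0\le G_k\le1$ and $G_k\to0$ a.e.\ on $\wt\Omega$, then
\[
\lim_{k\to\infty}\sup_n\frac1{\#S_n}\sum_{x\in S_n}\int q_x(z)G_k(z^x)\,d\lambda=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:size} and the Dunford--Pettis theorem there is a subsequential weak limit $q$, and $\int q\,d\lambda\ge c_0$. By Mazur's lemma, $q$ is an a.e.\ limit of convex combinations of the functions $q_x$. Hence \eqref{eq:stable} gives $q(h,s)\le C_{f,\sigma}\,q(h+f,s+\sigma)$ a.e., for all $f\in H_0$ and $\sigma\in\R$. The set $\{q>0\}$ is therefore invariant under $H_0\times\R$, and it is conull by (G1).

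By \eqref{eq:rev} and \eqref{eq:size}, the average in part 2 is at most $\int Y_{S_n^{-1}}G_k\,e^{-|s|/2}d\lambda$. By uniform integrability this tends to $0$ uniformly in $n$.
\end{proof}

\subsection{The main lemma and the proof of Theorem~\ref{thm:cons}}

\begin{lemma}\label{lem:main}
For every $a\in\Gamma$ there is a good sequence with $S_n\subset\Sh(a)$ for all $n$.
\end{lemma}

This lemma is proved in Section~\ref{subsec:key}. We first deduce Theorem~\ref{thm:cons}. The last step below is a Hopf argument; see \cite{BKV,MV} for related arguments in the nonsingular setting.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
\emph{Step 1: recurrence in every shadow.} Let $a\in\Gamma$, and let $A_k$ be measurable sets that increase to $\wt\Omega$. We claim that for a.e.\ $z$ there are $k$ and a sequence $x_j\in\Sh(a)$ with $|x_j|\to\infty$ and $z^{x_j}\in A_k$.

Let $B$ be the set where this fails. Take $(S_n)$ from Lemma~\ref{lem:main} and $q$ from Lemma~\ref{lem:limit}. Let $B_{k,m}$ be the set of $z\in B$ such that $z^x\notin A_k$ for all $n\ge m$ and $x\in S_n$. For $n\ge m$,
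\[
\int_{B_{k,m}}q_{S_n}\,d\lambda\le\frac1{\#S_n}\sum_{x\in S_n}\int q_x(z)\1_{z^x\notin A_k}\,d\lambda\le\eps_k ,
\]
where $\eps_k\to0$ by Lemma~\ref{lem:limit}. For each $k$ the sets $B_{k,m}$ increase to $B$. Letting $n$, $m$ and $k$ tend to infinity in this order gives $\int_Bq\,d\lambda=0$, so $B$ is null.

\emph{Step 2: parts 1 and 2.} With $A_k=\{|s|\le k\}$, Step 1 shows that $\Phi_h$ is a.s.\ bounded on an infinite subset of $\Gamma$. Hence $Z=\infty$.

Next take $A_k=\{\diam K\ge1/k\}\cup\{\#K\le1\}$. For a.e.\ $z$ with $\#K(z)\ge2$ and every $a$, we obtain $k$ and $x_j\in\Sh(a)$ with $\diam(x_j^{-1}K(z))\ge1/k$. A subsequence of $x_jo$ converges to a point of $\partial X$, which must then lie in $K(z)$. So $K(z)$ meets the closure of $\Sh(a)o$ for every $a$. When $ao\to\zeta\in\Lambda$ these closures shrink to $\zeta$. Thus $\Lambda\subset K(z)$.

\emph{Step 3: part 3.} Let $F:\wt\Omega\to[0,1]$ be invariant. Shifts of $s$ commute with the action. After convolving in $s$ with a smooth approximate identity and multiplying by a constant, we may therefore assume that $F$ is $1$-Lipschitz in $s$.

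Fix $f\in H_0$ and a good sequence $(S_n)$. The numbers $\kappa_x=\la f,c(x)\ra$ are bounded. Along a subsequence their empirical distributions over $S_n$ converge. Let $\kappa$ be a point in the support of the limit. We claim that for every $\alpha\in\R$,
\begin{equation}\label{eq:hopf}
F(h+\alpha f,s)=F(h,s+\alpha\kappa)\quad\text{a.e.}
\end{equation}
Replacing $f$ by $\alpha f$, we may assume $\alpha=1$. Fix $\eps>0$ and keep only those $x\in S_n$ for which $|\kappa_x-\kappa|<\eps$. For large $n$ their proportion is bounded below, so we still have a good sequence. We call it $(S_n)$ again and let $q$ be as in Lemma~\ref{lem:limit}.

Choose functions $F_k:\wt\Omega\to[0,1]$ converging a.e.\ to $F$, each of which is a Lipschitz function of $s$ and of finitely many coordinates $\la h,e_i\ra$. Put $G_k=|F-F_k|$. Observe that
\[
(h+f,s)^x=\big(h^x+\pi(x)^{-1}f,\ s+\kappa_x+\Phi_h(x)\big),\qquad
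(h,s+\kappa_x)^x=\big(h^x,\ s+\kappa_x+\Phi_h(x)\big).
\]
Since $\pi$ is mixing, the values of $F_k$ at these two points differ by at most a deterministic number $\omega_k(x)$, which tends to $0$ as $|x|\to\infty$. By the invariance of $F$,
\begin{equation}\label{eq:three}
|F(h+f,s)-F(h,s+\kappa_x)|\le G_k\big((h+f,s)^x\big)+G_k\big((h,s+\kappa_x)^x\big)+\omega_k(x).
\end{equation}
For $M>0$ let
\[
B=\{(h,s):|F(h+f,s)-F(h,s+\kappa)|\ge2\eps,\ |\la h,f\ra|\le M\}.
\]
On $B$ the left side of \eqref{eq:three} is at least $\eps$ for all $x\in S_n$. We multiply \eqref{eq:three} by $q_x$ and integrate over $B$. In the first two terms on the right we use \eqref{eq:stable}, and then take $h+f$, respectively $s+\kappa_x$, as a new variable. The Cameron--Martin density of the first substitution is bounded because $|\la h,f\ra|\le M$. This gives
\[
\eps\int_Bq_x\,d\lambda\le C\int q_x(z)G_k(z^x)\,d\lambda+\omega_k(x)\int q_x\,d\lambda ,
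\]
where $C$ depends only on $f$ and $M$. Average over $x\in S_n$, and let $n\to\infty$ and then $k\to\infty$. Lemma~\ref{lem:limit} shows that $\int_Bq\,d\lambda=0$, so $B$ is null. As $M$ and $\eps$ are arbitrary, \eqref{eq:hopf} follows.

Now let $ao$ and $a'o$ approach two distinct points of $\Lambda$, and take $f=c(a)$. By \eqref{eq:cov}, $\kappa_x\ge t^2|a|-O(1)$ on $\Sh(a)$. Since $(a|a')$ stays bounded, \eqref{eq:hyp} and \eqref{eq:cov} give $\kappa_x=O(1)$ on $\Sh(a')$. For suitable $a,a'$, Lemma~\ref{lem:main} therefore yields \eqref{eq:hopf} with the same $f$ and two different values of $\kappa$. Hence $F$ is invariant under all shifts of $s$. Using \eqref{eq:hopf} once more, $F$ is invariant under translation by $H_0$. By (G1) it is constant.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{subsec:key}

We need one probabilistic and one geometric ingredient. The first is a truncated second moment estimate in the spirit of \cite{Ber}, adapted to the last term in \eqref{eq:Y}. We write $w\wedge w'$ for the longest common prefix of two words.

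\begin{lemma}\label{lem:UI}
Let $E$ be an alphabet with $N$ letters. Suppose that vectors $\xi_w\in H$ and numbers $V(w)$ are given for all finite words $w$, with $V(\emptyset)=0$. Suppose that there are constants $C_0$ and $0<v_-\le v_+<8\log N$ such that
\begin{equation}\label{eq:treelike}
|\la\xi_w,\xi_{w'}\ra-V(w\wedge w')|\le C_0,\qquad v_-\le V(wg)-V(w)\le v_+
\end{equation}
for all words $w,w'$ and letters $g$. Then the variables $W_n=N^{-n}\sum_{w\in E^n}Y(\xi_w)$ are uniformly integrable.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$, let $\eta,\eta_1,\dots,\eta_j\in H$, and let $\Delta$ be the Gram determinant of $\eta_1,\dots,\eta_j$. Shifting $h$ by $\eta$ and bounding a Gaussian density by its maximum, we get for all real $\alpha_i$
\begin{equation}\label{eq:density}
\E\Big[e^{\la h,\eta\ra}\prod_{i\le j}e^{-|\la h,\eta_i\ra-\alpha_i|/2}\Big]\le e^{\|\eta\|^2/2}\min\{1,3\Delta^{-1/2}\}.
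\end{equation}
Choose $\eps\in(0,1)$ with $(\frac18+\frac\eps2)v_+<\log N$. For $M>0$ put
\[
T_u=\la h,\xi_u\ra-(\tfrac12+\eps)V(u)-M .
\]
Let $W_n^M$ be obtained from $W_n$ by keeping only the words $w$ such that $T_u\le0$ for all prefixes $u$ of $w$. It is enough to show that $\sup_n\E[W_n-W_n^M]\to0$ as $M\to\infty$, and that $\sup_n\E[(W_n^M)^2]<\infty$ for each $M$. Below, $C$ does not depend on $n$ or $M$.

Let $u$ be a prefix of $w$. We apply \eqref{eq:density} with $\eta=\xi_w/2+\eps\xi_u$ and $\eta_1=\xi_w$. By \eqref{eq:treelike},
$\|\eta\|^2/2=\|\xi_w\|^2/8+(\eps+\eps^2)V(u)/2+O(1)$. Therefore
\[
\E[Y(\xi_w)\1_{T_u>0}]\le\E[Y(\xi_w)e^{\eps T_u}]\le Ce^{-\eps M-\eps^2V(u)/2}.
\]
Summing over the prefixes of $w$ gives $\E[W_n-W_n^M]\le Ce^{-\eps M}$.

Next let $w,w'\in E^n$, and let $u=w\wedge w'$ have length $k$. We apply \eqref{eq:density} with $\eta=(\xi_w+\xi_{w'}-\xi_u)/2$, $\eta_1=\xi_w$ and $\eta_2=\xi_{w'}$. Now
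$\|\eta\|^2/2=(\|\xi_w\|^2+\|\xi_{w'}\|^2-V(u))/8+O(1)$, so
\[
\E[Y(\xi_w)Y(\xi_{w'})\1_{T_u\le0}]\le\E[Y(\xi_w)Y(\xi_{w'})e^{-T_u/2}]
\le Ce^{M/2}\,n\min\{1,\Delta^{-1/2}\}\,e^{(\frac18+\frac\eps2)V(u)}.
\]
If $k\le n/2$ and $n$ is large, then
\[
\Delta\ge\big(V(u)+\tfrac12v_-n-C_0\big)^2-\big(V(u)+C_0\big)^2\ge n^2/C .
\]
If $k>n/2$, then $n<2k$. In all cases $n\min\{1,\Delta^{-1/2}\}\le C(k+1)$. The proportion of pairs $(w,w')$ with a given value of $k$ is at most $N^{-k}$. Hence
\[
\E[(W_n^M)^2]\le Ce^{M/2}\sum_{k\ge0}(k+1)N^{-k}e^{(\frac18+\frac\eps2)v_+k}<\infty .\qedhere
\]
\end{proof}

The geometric ingredient is a tree inside $\Gamma$ whose growth rate is close to $\delta$. Such trees go back to \cite{BJ}; see \cite{Yang} for a general version. We need the construction to work for the inverse elements at the same time, so we give it in full.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
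Choose $\delta'$ with $t^2/8<\delta'<\delta$. There are arbitrarily large $L$ such that at least $e^{\delta'L}$ elements $g$ satisfy $L-1<|g|\le L$. By Lemma~\ref{lem:ext} with $x=y=g$, there is $\tau\in\{\tau_1,\tau_2,\tau_3\}$ such that at least a third of them satisfy
\begin{equation}\label{eq:letters}
(g^{-1}|\tau)\le D,\qquad(\tau^{-1}|g)\le D .
\end{equation}
Put $R_1=2(1+D+4\theta)$. Among these elements take a maximal set $E$ such that
\begin{equation}\label{eq:sep}
|g^{-1}g'|>R_1\quad\text{and}\quad|g'g^{-1}|>R_1\qquad\text{for all distinct }g,g'\in E .
\end{equation}
Since the action is proper, $N=\#E$ satisfies $\log N\ge\delta'L-C$, with $C$ independent of $L$. Let $C_1=\max_i|\tau_i|+4D+8\theta$, and fix $L$ so large that
\[
L-1>C_1,\qquad t^2(L+C_1)<8\log N .
\]

For a word $w=g_1\cdots g_n$ in the alphabet $E$ put $x_w=g_1\tau g_2\tau\cdots\tau g_n$, and let $x_\emptyset$ be the identity. By \eqref{eq:letters}, the first part of Lemma~\ref{lem:chain} applies to the points $o,\ g_1o,\ g_1\tau o,\ g_1\tau g_2o,\dots$. It follows that for all words $u,v$,
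\begin{equation}\label{eq:add}
\big||x_{uv}|-|x_u|-|x_v|\big|\le C_1,\qquad |x_u|-D-2\theta\le(x_u|x_{uv})\le|x_u| .
\end{equation}
Let $g\ne g'$ be letters. By \eqref{eq:sep} we have $(g|g')<L-1-D-4\theta$. By \eqref{eq:add}, both $(g|x_{gv})$ and $(g'|x_{g'v'})$ exceed $L-1-D-2\theta$. Applying \eqref{eq:hyp} twice gives $(x_{gv}|x_{g'v'})\le(g|g')+2\theta\le L$. Since $x_{ugv}^{-1}x_{ug'v'}=x_{gv}^{-1}x_{g'v'}$, we deduce from \eqref{eq:add} that
\[
\big|(x_w|x_{w'})-|x_{w\wedge w'}|\big|\le L+C_1\qquad\text{for all words }w,w' .
\]
For fixed $y,y'\in\Gamma$, the products $(yx_wy'|yx_{w'}y')$ and $(x_w|x_{w'})$ differ by a bounded amount. By \eqref{eq:cov}, Lemma~\ref{lem:UI} thus applies to $\xi_w=c(yx_wy')$ and $V(w)=t^2|x_w|$, with $v_-=t^2(L-1-C_1)$ and $v_+=t^2(L+C_1)$. So the averages of $Y_x$ over the families $(yx_wy')_{w\in E^n}$ are uniformly integrable.

Conditions \eqref{eq:letters} and \eqref{eq:sep} are unchanged when $(E,\tau)$ is replaced by $(E^{-1},\tau^{-1})$. The same conclusion therefore holds for the families $(yx_w^{-1}y')_{w\in E^n}$.

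By Lemma~\ref{lem:ext}, for each $w$ there is $i(w)$ with $a\tau_{i(w)}x_w\in\Sh(a)$. Let $S_n=(a\tau_{i(w)}x_w)_{w\in E^n}$. Each of $Y_{S_n}$ and $Y_{S_n^{-1}}$ is bounded by a sum of three averages of the above kind, and $\min_{x\in S_n}|x|\to\infty$ by \eqref{eq:add}. Hence $(S_n)$ is good.
\end{proof}

\section{Dissipativity at the critical point}\label{sec:diss}

In this section we prove part 1 of Theorem~\ref{thm:hyp}, so we assume \eqref{eq:geom} and $\delta<\infty$. For $t>2\sqrt{2\delta}$ the claim is the upper bound in \eqref{eq:AIM}, and it follows from $\E Z^{1/2}\le\sum_xe^{-\|c(x)\|^2/8}<\infty$. At the critical point this series may diverge, and we show instead:

\begin{theorem}\label{thm:crit}
If $t=2\sqrt{2\delta}$, then $\E Z^{1/4}<\infty$.
\end{theorem}

We compare $Z$ with a sum over a countable rooted tree $T$. For vertices $u,u'$ of $T$, let $|u|$ be the generation of $u$ and $u\wedge u'$ the last common ancestor. Every vertex counts as one of its own ancestors. Put independent standard Gaussian variables on the edges, and let $B_u$ be their sum along the path from the root to $u$. A \emph{mass function} is a function of the form
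\[
m(u)=\mathrm{Prob}[u\text{ is an ancestor of }\mathbf u],
\]
where $\mathbf u$ is a random vertex.

\begin{lemma}\label{lem:BRW}
Let $t=2\sqrt{2\delta}$, let $m$ be a mass function, and let $U\subset T$ be a finite set on which $m(u)\ge c_1e^{-\delta|u|}$, where $c_1>0$. Then $Z_U=\sum_{u\in U}e^{tB_u-t^2|u|/2}$ satisfies $\P[Z_U>y]\le Cy^{-1/2}$ for all $y>0$, where $C$ depends only on $c_1$ and $\delta$.
\end{lemma}

\begin{lemma}\label{lem:tree}
There are a rooted tree $T$ and constants $c_1,C_2>0$ with the following property. For every finite $I\subset\Gamma$ there are a mass function $m$ and a map $u:I\to T$, which is at most $C_2$-to-one, such that for all $x,x'\in I$,
\[
m(u(x))\ge c_1e^{-\delta|u(x)|},\qquad|u(x)\wedge u(x')|\le(x|x')+C_2 .
\]
\end{lemma}

These two lemmas give the theorem quickly.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix a finite $I\subset\Gamma$ and an independent standard Gaussian variable $\mathcal N$. By \eqref{eq:cov} and Lemma~\ref{lem:tree}, there is $C_3$ independent of $I$ such that (G2) applies to $X_x=tB_{u(x)}$ and $X_x'=\la h,c(x)\ra+C_3\mathcal N$. Hence
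\[
\E\Big[e^{(C_3\mathcal N-C_3^2/2)/4}\Big]\;\E\Big(\sum_{x\in I}e^{\Phi_h(x)}\Big)^{1/4}\le\E\big(C_2Z_{u(I)}\big)^{1/4}.
\]
By Lemma~\ref{lem:BRW} the right side is bounded uniformly in $I$. Now let $I$ increase to $\Gamma$.
\end{proof}

\subsection{A barrier estimate on a weighted tree}

We use the many-to-one formula and a barrier, as is customary for critical branching random walks (see e.g.\ \cite{HS}). Here the barrier can only be imposed at the vertices of $U$, which may be arbitrarily sparse along a branch.

\begin{proof}[Proof of Lemma~\ref{lem:BRW}]
Let $\beta=\sqrt{2\delta}$ and $\Psi(u)=\beta B_u-\beta^2|u|$, so that $Z_U=\sum_{u\in U}e^{2\Psi(u)}$. Let $(\mathsf S_j)$ be a random walk started at $0$ with centered Gaussian steps of variance $\beta^2$, independent of $\mathbf u$. If $u_0,\dots,u_n=u$ are the ancestors of $u$, the Cameron--Martin theorem gives, for $G\ge0$,
\begin{equation}\label{eq:m21}
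\E\big[e^{\Psi(u)}G(\Psi(u_0),\dots,\Psi(u_n))\big]=e^{-\delta n}\,\E\big[G(\mathsf S_0,\dots,\mathsf S_n)\big].
\end{equation}
For $u\in U$ we have $e^{-\delta n}\le m(u)/c_1$. Sums over $U$ are thus bounded by expected sums over the set $J$ of generations of those ancestors of $\mathbf u$ that lie in $U$.

Fix $M\in\R$. Considering the first vertex of $U$ on a branch at which $\Psi>M$, we obtain from \eqref{eq:m21}
\[
\P\Big[\max_U\Psi>M\Big]\le\frac{e^{-M}}{c_1}\,\E\sum_{j\in J}\1\{\mathsf S_j>M,\ \mathsf S_i\le M\text{ for all }i\in J,\ i<j\}\le\frac{e^{-M}}{c_1}.
\]
Call $j\in J$ \emph{alive} if $\mathsf S_i\le M$ for all $i\in J$ with $i\le j$. In the same way,
\[
\E\Big[Z_U;\ \max_U\Psi\le M\Big]\le\frac1{c_1}\,\E\sum_{j\text{ alive}}e^{\mathsf S_j}\le\frac1{c_1}\sum_{r\ge1}e^{M-r+1}\,\E N_r ,
\]
where $N_r$ is the number of alive $j$ with $\mathsf S_j\in(M-r,M-r+1]$.

Condition on $J$. Between an element of $J$ and the $r^2$-th next one, if it exists, the increment of the walk has variance at least $\beta^2r^2$. So it exceeds $r$ with probability at least $p=\P[\beta\mathcal N>1]>0$. By the Markov property, $\P[N_r>kr^2]\le(1-p)^k$ for all $k$, and therefore $\E N_r\le r^2/p$. The last display is then at most $Ce^M$. By Markov's inequality, $\P[Z_U>e^{2M}]\le(c_1^{-1}+C)e^{-M}$.
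\end{proof}

\subsection{Construction of the tree}

The mass function will come from the Poincar\'e series, and \eqref{eq:shadow} below is a form of the shadow lemma \cite{Sul,Coo}. As $I$ is finite, there is no need to pass to a measure on the boundary.

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
For $n\ge0$ let $T_n$ be a maximal $1$-separated subset of the sphere of radius $n$ around $o$. It is finite because $X$ is proper. If $d(o,p)\ge n$, take the point at distance $n$ from $o$ on a geodesic from $o$ to $p$, and choose $\mathrm{pr}_n(p)\in T_n$ within distance $1$ of it. Then $(p|\mathrm{pr}_n(p))\ge n-1$.

Let $T=\bigcup_nT_n$, where the parent of $u\in T_{n+1}$ is $\mathrm{pr}_n(u)$. For $y\in\Gamma$ put $p(y)=\mathrm{pr}_{\lfloor|y|\rfloor}(yo)$. The second part of Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:anc}
(u|u')\ge|u|-C_\theta,\qquad(u|y)\ge|u|-C_\theta
\end{equation}
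whenever $u$ is an ancestor of $u'$, respectively of $p(y)$.

Given $I$, choose $\delta'\in(\delta,\delta+1)$ with $e^{-(\delta'-\delta)|x|}\ge1/2$ for all $x\in I$. Let $\nu$ be the probability measure on $\Gamma$ with weights proportional to $e^{-\delta'|y|}$. Let $m$ be the mass function of $\mathbf u=p(y)$, where $y$ has law $\nu$.

Fix $x\in I$. Lemma~\ref{lem:ext} provides a map $y\mapsto x\tau_{i(y)}y$ from $\Gamma$ to $\Sh(x)$. It is at most three-to-one, and it increases $|y|$ by at most $|x|+\max_i|\tau_i|$. Hence
\begin{equation}\label{eq:shadow}
\nu(\Sh(x))\ge\tfrac13e^{-\delta'(|x|+\max_i|\tau_i|)}\ge c_2e^{-\delta|x|},
\end{equation}
where $c_2>0$ does not depend on $I$ or $x$.

Let $n=\max\{0,\lfloor|x|-R\rfloor\}$. Every $y\in\Sh(x)$ has $|y|\ge n$, so $p(y)$ has an ancestor $u\in T_n$. By \eqref{eq:anc} and \eqref{eq:hyp} we have $(u|x)\ge n-C_\theta-\theta$, whence
\[
d(u,xo)=n+|x|-2(u|x)\le R':=R+1+2C_\theta+2\theta .
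\]
The closed ball of radius $R'$ around $xo$ is isometric to the one around $o$. It therefore contains at most $N'$ points of $T_n$, where $N'$ depends only on $R'$. By \eqref{eq:shadow}, one of these points, which we call $u(x)$, satisfies
\[
m(u(x))\ge\frac{c_2}{N'}e^{-\delta|x|}\ge\frac{c_2e^{-\delta(R+1)}}{N'}e^{-\delta|u(x)|}.
\]
If $u(x)=u(x')$, then $|x^{-1}x'|\le2R'$, so the multiplicity of $u$ is bounded independently of $I$. Finally, by \eqref{eq:anc} and \eqref{eq:hyp},
\[
|u(x)\wedge u(x')|\le(u(x)|u(x'))+C_\theta+\theta\le(x|x')+2R'+C_\theta+\theta .\qedhere
\]
\end{proof}

\section{Nonexistence of covariant measures}\label{sec:meas}

The remaining assertions rest on the following proposition, in which \eqref{eq:geom} is not assumed. Its proof combines (G3) with the rotation used in \cite{AIM} to compare different values of $t$.

\begin{proposition}\label{prop:noise}
Suppose that for the parameter $t$ there is a measurable map $z\mapsto\mu_z$ from $\wt\Omega$ to the probability measures on $\partial X$ such that $\mu_{z^x}=x^{-1}\mu_z$ a.e.\ for all $x\in\Gamma$. Then the Gaussian action is dissipative for every parameter $t'>t$.
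\end{proposition}

\begin{proof}
We first remove the dependence on $s$. The measures $\mu_h^n=\frac1{2n}\int_{-n}^n\mu_{(h,s)}ds$ satisfy $\|\mu^n_{h^x}-x^{-1}\mu_h^n\|\le|\Phi_h(x)|/n$. Take a weak$^*$ limit point in the dual of $L^1(\Omega;C(\partial X))$. It is a random probability measure $\mu_h$ with $\mu_{h^x}=x^{-1}\mu_h$ a.s.

Since the action on $\Omega$ is nonsingular, $\Gamma$ preserves the null sets of the mean measure $\E\mu_h$. The support of this measure is thus invariant, and contains $\Lambda$. Choose three disjoint closed sets $U_1,U_2,U_3\subset\partial X$ with $\E\mu_h(U_i)>0$.

Let $\rho=t/t'$, let $\E'$ denote the expectation over an independent copy $h'$ of $h$, and put
\[
\mu'_h=\E'\big[\mu_{\rho h+\sqrt{1-\rho^2}\,h'}\big].
\]
From now on $h^x$, $\Phi_h$ and $Z$ refer to the parameter $t'$. We have
\[
\rho h^x+\sqrt{1-\rho^2}\,\pi(x)^{-1}h'=\pi(x)^{-1}\big(\rho h+\sqrt{1-\rho^2}\,h'-tb(x)\big),
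\]
and $\pi(x)^{-1}h'$ has the law of $h'$. Hence $\mu'_{h^x}=x^{-1}\mu'_h$ a.s. Applying (G3) to $A=\{h:\mu'_h(U_i)=0\}$ and $B=\{h:\mu_h(U_i)>0\}$ shows that $\P[A]=0$. Therefore
\[
G(h):=\mu'_h(U_1)\mu'_h(U_2)\mu'_h(U_3)>0\quad\text{a.s.}
\]
The set $U=U_1\times U_2\times U_3$ is a compact set of triples of distinct points. So the number $M$ of elements $x$ with $xU\cap U\ne\emptyset$ is finite, and
\[
\sum_{x\in\Gamma}G(h^x)=\sum_{x\in\Gamma}(\mu_h')^{\otimes3}(xU)\le M .
\]
By \eqref{eq:CM}, $\E[G(h)Z]=\sum_x\E[G(h^{x^{-1}})]\le M$. Thus $Z<\infty$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amen}]
An amenable action admits an equivariant map to the probability measures on any compact metrizable space on which the group acts continuously \cite[Proposition 4.3.9]{Zim}. Apply this to $\partial X$ and use Proposition~\ref{prop:noise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
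Part 1 was proved in Section~\ref{sec:diss}. Let $t<2\sqrt{2\delta}$. Conservativity and ergodicity are contained in Theorem~\ref{thm:cons}. The action is also conservative for the parameters $t'\in(t,2\sqrt{2\delta})$, so by Theorem~\ref{thm:amen} it is not amenable for the parameter $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LQG}]
Let $\Gamma$ be a lattice in the M\"obius group of $\Sigma$, for instance $\mathrm{PSL}_2(\Z[i])$ on the sphere and a conjugate of $\mathrm{PSL}_2(\Z)$ on the disk. Then $\delta=\chi$ and $\Lambda=\partial X$. By Proposition~\ref{prop:dict}, the action of $\Gamma$ on $\LF_Q$ is the Maharam extension of a Gaussian action that satisfies \eqref{eq:geom}, with $\pi$ mixing and
\[
t=\sqrt{2\chi}\,Q<2\sqrt{2\delta}.
\]
Part 1 now follows from Theorem~\ref{thm:cons}. Moreover, Theorem~\ref{thm:cons} for a slightly larger parameter and Proposition~\ref{prop:noise} show that there is no covariant probability measure on $\partial X$.

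Let $\mathfrak m_\phi$ be a covariant finite measure. Its total mass is a.e.\ constant by part 1. If this constant were positive, we could normalize $\mathfrak m_\phi$ to a covariant probability measure on $\Sigma$. On the sphere this has just been excluded. On the disk, replace each interior point by the harmonic measure seen from it. This commutes with M\"obius maps and produces a covariant probability measure on $\partial\D$, which is excluded as well. Part 2 follows.

Let $K(\phi)$ be a covariant closed subset of the sphere. By part 1, it is a.e.\ empty, or a.e.\ a single point, or a.e.\ has at least two points. In the second case the Dirac mass at that point would contradict part 2. In the third case $K(\phi)$ is the whole sphere by Theorem~\ref{thm:cons}.

Finally, let $\mathfrak m_\phi$ be a covariant Borel measure on the sphere, and let $K(\phi)$ be the set of points all of whose neighborhoods have infinite mass. This is a covariant closed set. If it is a.e.\ empty, then $\mathfrak m_\phi$ is finite by compactness, and it vanishes by part 2. Otherwise $K(\phi)$ is a.e.\ the whole sphere, which means that every nonempty open set has infinite mass.
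\end{proof}

\end{document}
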